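\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\V}{{\mathcal V}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\tq}{\widetilde q}
\newcommand{\tp}{\widetilde p}
\newcommand{\half}{\tfrac12}
\newcommand{\mand}{\quad\text{and}\quad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Var}{Var}

\title[KdV approximation of transparent FPUT lattices]{A Short Proof of the KdV Approximation for Transparent Random FPUT Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

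\begin{document}

\begin{abstract}
McGinnis and Wright proved that small, long waves in a Fermi-Pasta-Ulam-Tsingou lattice with ``transparent'' random masses are almost surely approximated by a pair of Korteweg-de Vries equations. We give a short, self-contained proof of their theorem. A discrete Green's identity replaces the multiple scales expansion, and the probabilistic part reduces to one variance bound. The argument also removes the logarithm from the error estimate and makes its constant deterministic.
\end{abstract}
\maketitle

\section{Introduction}

The Fermi-Pasta-Ulam-Tsingou (FPUT) lattice with masses $m(j)>0$ is the system
\begin{equation}\label{FPUT}
\dot q=\delta^+p\mand m\dot p=\delta^-[\V'(q)],\qquad \V(q):=\half q^2+\tfrac13q^3.
\end{equation}
The relative displacements $q(j,t)$ and the velocities $p(j,t)$ are real functions of $j\in\Z$ and $t\in\R$, and $\delta^\pm f(j):=\pm(f(j\pm1)-f(j))$. We study waves of amplitude $\ep^2$ and length $1/\ep$ for times of order $1/\ep^3$. What is known about them depends on the masses.
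\begin{itemize}
\item For constant masses they are governed by two Korteweg-de Vries (KdV) equations. This was derived formally in \cite{ZK} and proved in \cite{SW}. Low regularity data are treated in \cite{HKY,KL,HJ}.
\item The KdV approximation remains valid for periodic coefficients \cite{CCPS,GMWZ}.
\item For independent identically distributed (i.i.d.) coefficients, the linear lattice is approximated by a wave equation for times of order $1/\ep$ \cite{MW1}. Simulations and formal calculations for the nonlinear lattice show waves losing amplitude at later times \cite{MW,HMWW}.
\end{itemize}

Prompted by work on water waves over a rough bottom \cite{RP}, McGinnis and Wright \cite{MW} found a class of random masses for which the KdV approximation survives. They call these masses \emph{transparent}.

\begin{assumption}\label{hyp}
We have $m=1+\delta^+\delta^-\zeta$ for an i.i.d.\ sequence $\zeta(j)$, $j\in\Z$, whose common law is centered, has variance $\sigma^2$ and is supported in $(-1/4,1/4)$.
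\end{assumption}

In brief, we prove that almost surely, for small $\ep$ and $|t|\le T_0/\ep^3$, solutions with long-wave data obey
\begin{equation}\label{brief}
\begin{split}
q(j,t)&=\ep^2\left[A(\ep(j-t),\ep^3t)+B(\ep(j+t),\ep^3t)\right]+\text{error},\\
p(j,t)&=\ep^2\left[-A(\ep(j-t),\ep^3t)+B(\ep(j+t),\ep^3t)\right]+\text{error},
\end{split}
\end{equation}
with errors at most $C\ep^2$ in $\ell^2$. The profiles $A(w,T)$ and $B(l,T)$ solve
\begin{equation}\label{KdV}
\begin{split}
2\partial_TA+\left(\tfrac1{12}+2\sigma^2\right)\partial_w^3A+\partial_wA^2&=0,\\
2\partial_TB-\left(\tfrac1{12}+2\sigma^2\right)\partial_l^3B-\partial_lB^2&=0.
\end{split}
\end{equation}
The precise statement is Theorem \ref{main}.

\begin{remark}
The main result of \cite{MW}, Theorem 6.1 there, is \eqref{brief} with the error bound $C\ep^2\sqrt{|\ln\ep|}$ and a random $C$. Theorem \ref{main} has the same hypotheses and implies that result.
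\end{remark}

The only earlier proof that we know of is the one in \cite{MW}. We keep its plan, which is to build an approximate solution and apply the energy method of \cite{SW,GMWZ}. We also keep its central idea, which is to localize at the scale $1/\ep$ those correctors that would otherwise be random walks. Three changes remove most of the work.
\begin{itemize}
\item The hierarchy of equations in the multiple scales expansion is replaced by the exact identity \eqref{green}. This repackages the bounded random correctors of \cite{MW} so that the residuals can be computed in a few lines.
\item We estimate the time integral of the residuals, not their supremum. The interaction of the two waves is then negligible as it stands and needs no correctors. (That transversal waves interact weakly is classical; see \cite{SW,Lannes}.) Every other remainder is bounded pointwise using a single explicit weight.
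\item Finite moving averages replace the autoregressive processes of \cite{MW}. Together with the time integration, this lets one use of Chebyshev's inequality do the job of Hoeffding's inequality and the logarithmically weighted estimates that follow it.
\end{itemize}
Apart from textbook facts, the only result we use without proof is the global solvability of KdV in $H^7$.

Section \ref{prelim} fixes notation and proves a decay bound for KdV, and Section \ref{general} gives the energy estimate. The approximators are built in Section \ref{derive}, and their residuals are estimated in Section \ref{estimates}. The theorem is proved in Section \ref{result}. Section \ref{next} records two open problems.

\section{Preliminaries}\label{prelim}

\subsection{Spaces}
We abbreviate $\|f\|:=\|f\|_{\ell^2(\Z)}$ and $\|f,g\|:=\|f\|+\|g\|$. As in \cite{MW}, $H^7(1)$ is the Sobolev space with squared norm $\int_\R(1+X^2)\left(F^2+(\partial_X^7F)^2\right)dX$. Interpolation on each interval $[n,n+1]$ shows that its elements satisfy $(1+|X|)\partial_X^kF\in L^2$ for all $0\le k\le7$. Throughout, $T_0>0$ and $\Phi,\Psi\in H^7(1)$ are fixed, $0<\ep<1/2$, and $I_\ep:=[-T_0/\ep^3,T_0/\ep^3]$.

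\subsection{Probability and constants}
The support in Hypothesis \ref{hyp} is a compact subset of $(-1/4,1/4)$. After discarding a null set, we therefore have $|\zeta(j)|<1/4$ and $m_0\le m(j)\le2$ for all $j$, with a deterministic $m_0>0$. The letter $C$ stands for deterministic constants that depend only on $T_0$, $\Phi$, $\Psi$ and the law of $\zeta(0)$.

\subsection{$\O_k$ notation}
The weight
$$
\rho_\ep(x,t):=\frac1{1+\ep|x-t|}+\frac1{1+\ep|x+t|}
$$
satisfies $\rho_\ep\le2$, $\rho_\ep(x+h,t)\le(1+|h|)\rho_\ep(x,t)$ and
\begin{equation}\label{rho}
\sum_{j\in\Z}\rho_\ep(j,t)^2\le C/\ep,\qquad \int_\R\rho_\ep(x,t)^2\,dt\le C/\ep.
\end{equation}
We write $f=\O_k$ when $|f(x,t)|\le C\ep^k\rho_\ep(x,t)$ for all $t\in I_\ep$ and all $x$ in the domain of $f$, which is $\R$ or $\Z$. Thus $\O_k\O_l=\O_{k+l}$, and bounded shifts in $x$ preserve $\O_k$. So does the centered difference
$$
Df(x):=f(x+\half)-f(x-\half).
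$$
By Taylor's theorem,
\begin{equation}\label{taylor}
\begin{aligned}
D^nf&=\O_k&&\text{if }\partial_x^nf=\O_k,\\
D^nf&=\partial_x^nf+\O_k&&\text{if }\partial_x^{n+1}f=\O_k,\\
Df&=f_x+\tfrac1{24}f_{xxx}+\O_k\quad&&\text{if }\partial_x^4f=\O_k.
\end{aligned}
\end{equation}

\subsection{Solutions of KdV}
By \cite{BS}, for each real datum in $H^7(\R)$ the equation $u_T+u_{www}+uu_w=0$ has a unique solution in $C([0,T_1];H^7)$, for every $T_1>0$. After scaling and reflection, this provides solutions $A,B\in C([-T_0,T_0];H^7)$ of \eqref{KdV} with
\begin{equation}\label{ABdata}
A(\cdot,0)=\half(\Phi-\Psi)\mand B(\cdot,0)=\half(\Phi+\Psi).
\end{equation}
The next lemma is a simple case of persistence in weighted spaces (compare \cite{Kato}). We do not need the full $H^7(1)$ norm to stay bounded.

\begin{lemma}\label{decay}
For $0\le k\le4$ and $|T|\le T_0$,
$$
|\partial_w^kA(w,T)|+|\partial_w^kB(w,T)|\le C(1+|w|)^{-1}.
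$$
\end{lemma}

\begin{proof}
It is enough to treat $A$, because $B(\cdot,-T)$ solves the same equation. Let $h(w):=n\tanh(w/n)$ with $n\ge1$. Then $|h(w)|\le|w|$, and each derivative $h',h'',\dots$ is bounded uniformly in $n$. With $\kappa:=\frac1{24}+\sigma^2$, the function $G:=hA$ solves
$$
G_T+\kappa G_{www}=\kappa(3h'A_{ww}+3h''A_w+h'''A)-GA_w.
$$
The $H^5$ norm of the right side is at most $C(1+\|G\|_{H^5})$, and $\|G(\cdot,0)\|_{H^5}\le C$. The Airy group is unitary on $H^5$, so Duhamel's formula and Gr\"onwall's inequality give $\|G\|_{H^5}\le C$ for $|T|\le T_0$, uniformly in $n$. By Sobolev embedding and the Leibniz rule, $|\partial_w^kA|+|h\,\partial_w^kA|\le C$ for $k\le4$. Now let $n\to\infty$.
\end{proof}

\section{A general approximation theorem}\label{general}

The estimate in this section is that of \cite{SW,GMWZ,MW}, with the residuals kept under a time integral. Given \emph{approximators} $\tq,\tp\in C^1(I_\ep;\ell^2)$, define the \emph{residuals}
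$$
\Res_1:=\delta^+\tp-\partial_t\tq\mand\Res_2:=\delta^-[\V'(\tq)]-m\,\partial_t\tp,
$$
and put
$$
\alpha_1:=\int_{I_\ep}\|\partial_t\tq\|_{\ell^\infty}\,dt\mand\alpha_2:=\int_{I_\ep}\|\Res_1,\Res_2\|\,dt.
$$

\begin{theorem}\label{stability}
There is a $c_0=c_0(m_0)>0$ such that, if $\|q(0),p(0)\|\le c_0$, the solution of \eqref{FPUT} exists for all time and
\begin{equation}\label{size}
C^{-1}\|q(0),p(0)\|\le\|q(t),p(t)\|\le C\|q(0),p(0)\|.
\end{equation}
If in addition $|\tq|\le1/4$ on $\Z\times I_\ep$, then
$$
\sup_{t\in I_\ep}\|q-\tq,p-\tp\|\le Ce^{C\alpha_1}\left(\|q(0)-\tq(0),p(0)-\tp(0)\|+\alpha_2\right).
$$
\end{theorem}

\begin{proof}
The vector field in \eqref{FPUT} is Lipschitz on bounded subsets of $\ell^2\times\ell^2$. The energy $\sum_j\left(\half mp^2+\V(q)\right)$ is conserved, and it is comparable to $\|q,p\|^2$ while $\|q\|_{\ell^\infty}\le1/4$. So \eqref{size} holds during that time and gives $\|q\|_{\ell^\infty}\le Cc_0$. If $Cc_0\le1/8$, continuity shows that the solution is global and that $|q|\le1/4$ always.

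The errors $\eta:=q-\tq$ and $\xi:=p-\tp$ satisfy
$$
\dot\eta=\delta^+\xi+\Res_1\mand m\dot\xi=\delta^-N+\Res_2,
$$
where $N:=\V'(q)-\V'(\tq)=(1+2\tq+\eta)\eta$. Let
$$
H:=\sum_j\left(\half m\xi^2+\left(\half+\tq+\tfrac13\eta\right)\eta^2\right).
$$
The coefficient of $\eta^2$ equals $\half+\frac23\tq+\frac13q\in[\frac14,\frac34]$, so $H$ is comparable to $\|\eta,\xi\|^2$. Summation by parts gives $\sum_j(\xi\,\delta^-N+N\delta^+\xi)=0$, and hence
$$
\dot H=\sum_j\left(m\xi\dot\xi+N\dot\eta+\eta^2\partial_t\tq\right)=\sum_j\left(\xi\Res_2+N\Res_1+\eta^2\partial_t\tq\right).
$$
Since $|N|\le\frac32|\eta|$, we obtain $|\dot H|\le C\|\Res_1,\Res_2\|\sqrt H+C\|\partial_t\tq\|_{\ell^\infty}H$. Apply Gr\"onwall's inequality to $\sqrt{H+\nu}$ in both time directions and let $\nu\downarrow0$.
\end{proof}

\section{Derivation of the approximators}\label{derive}

All estimates in this section hold for every realization of $\zeta$.

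\subsection{The long-wave part}
For real $x$ put
$$
a(x,t):=\ep^2A(\ep(x-t),\ep^3t)\mand b(x,t):=\ep^2B(\ep(x+t),\ep^3t).
$$
With $\Lambda(f):=f+\sigma^2D^2f+\half f^2$, define
$$
Q:=a+b\mand P:=\Lambda(b)-\Lambda(a).
$$

\begin{lemma}\label{long}
We have $P=b-a+\O_4$ and $D^kQ,D^kP=\O_{k+2}$ for $0\le k\le4$. Moreover,
\begin{gather}
\dot Q=DP+\O_6,\label{Qdot}\\
\dot P=(1+2Q)DQ+2\sigma^2D^3Q-2(ab)_x+\O_6,\label{Pdot}\\
D\dot Q=D^2P+\O_6,\quad D^2\dot P=D^3Q+\O_6,\quad D^3\dot Q,\,D^3\dot P=\O_6.\label{higher}
\end{gather}
\end{lemma}

\begin{proof}
Let $f$ be $b$ (upper sign) or $a$ (lower sign). Lemma \ref{decay} gives $\partial_x^kf=\O_{k+2}$, and so $\partial_x^k(f^2)=\O_{k+4}$, for $0\le k\le4$. The first claims follow from \eqref{taylor} and the fact that $D$ preserves $\O_6$. By \eqref{KdV} and \eqref{taylor},
$$
\pm\dot f=f_x+\left(\tfrac1{24}+\sigma^2\right)f_{xxx}+ff_x=D\Lambda(f)+\O_6,
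$$
which proves \eqref{Qdot}. Next,
\begin{align*}
\pm\partial_t\Lambda(f)&=(1+\sigma^2D^2+f)\left(Df+\sigma^2D^3f+ff_x+\O_6\right)\\
&=Df+2\sigma^2D^3f+2ff_x+\O_6,
\end{align*}
because $D^5f$, $D^2(ff_x)$, $f(Df-f_x)$, $fD^3f$ and $f^2f_x$ are all $\O_6$. Adding the two cases gives
$$
\dot P=DQ+2\sigma^2D^3Q+(a^2+b^2)_x+\O_6.
$$
This is \eqref{Pdot}, since $(a^2+b^2)_x=2QQ_x-2(ab)_x$ and $QQ_x=Q\,DQ+\O_6$. It also shows that $D\dot P=D^2Q+\O_6$. Applying powers of $D$ to this relation and to \eqref{Qdot} yields \eqref{higher}.
\end{proof}

\subsection{The microscale part}
Transparency enters through the discrete Green's identity. For any sequence $R$,
\begin{equation}\label{green}
\delta^-\big[\zeta(j+1)R(j)-\zeta(j)R(j+1)\big]=(m-1)R-\zeta\,\delta^+\delta^-R.
\end{equation}
Indeed, both sides equal $(\zeta(j+1)+\zeta(j-1))R(j)-\zeta(j)(R(j+1)+R(j-1))$.

Two random coefficients will be left over after we use \eqref{green}:
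$$
z_+(j):=\zeta(j)+\zeta(j+1)\mand z_-(j):=\zeta(j)+m(j)\left(\zeta(j)+2\sigma^2\right).
$$
Both are bounded. Both have mean zero, because $\Ex[m(j)]=1$ and $\Ex[m(j)\zeta(j)]=-2\sigma^2$. This is the reason for the term $2\sigma^2$ in \eqref{KdV}.

Let $L$ be the power of two with $1/\ep\le L<2/\ep$, and set
$$
\chi_\pm(j):=\mp\sum_{k=0}^L\Big(1-\frac kL\Big)z_\pm(j\pm k)\mand s_\pm(j):=\sum_{k=1}^Lz_\pm(j\pm k).
$$
Shifting the index of summation gives
$$
\delta^\pm\chi_\pm=z_\pm-s_\pm/L,
$$
an identity familiar from the proof of the mean ergodic theorem. We measure these four sums by
$$
\Gamma_L:=1+|\chi_+|+|\chi_-|+|s_+|+|s_-|,\qquad 1\le\Gamma_L\le CL.
$$
In particular, a term of the form $\Gamma_L\O_k$ is $\O_{k-1}$. The product rule $\delta^\pm(\chi F)=(\delta^\pm\chi)F(\cdot\pm1)+\chi\,\delta^\pm F$ and the bound $1/L\le\ep$ show that
\begin{equation}\label{product}
\delta^\pm(\chi_\pm F)=z_\pm F+\Gamma_L\O_6\qquad\text{if }F=\O_5\text{ and }\delta^\pm F=\O_6.
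\end{equation}

\subsection{The approximators and their residuals}

\begin{definition}\label{approximators}
Suppressing the variable $t$, we put
\begin{align*}
\tq(j)&:=Q(j+\half)+\zeta(j+1)DQ(j)-\zeta(j)DQ(j+1)+\chi_-(j)D^3Q(j),\\
\tp(j)&:=P(j)+\zeta(j)D^2P(j)-\chi_+(j)D^3P(j+\half).
\end{align*}
\end{definition}

Lemma \ref{long}, together with $Q_x=\O_3$ and $|\chi_\pm|\le C/\ep$, gives
\begin{equation}\label{leading}
\tq=a+b+\O_3,\qquad\tp=b-a+\O_3,\qquad\partial_t\tq,\,\partial_t\tp=\O_3.
\end{equation}
For fixed $\ep$, the weight $\rho_\ep(j,t)$ is bounded on $I_\ep$ by a multiple of $(1+|j|)^{-1}$. Each $\tq(j,\cdot)$ and $\tp(j,\cdot)$ is $C^1$, so dominated convergence shows that $\tq,\tp\in C^1(I_\ep;\ell^2)$.

\begin{lemma}\label{residuals}
We have $\Res_1=\Gamma_L\O_6$ and $\Res_2=2m(ab)_x+\Gamma_L\O_6$.
\end{lemma}

\begin{proof}
Write $f\equiv g$ if $f-g=\Gamma_L\O_6$. Apply \eqref{product} to $F(j)=D^3P(j+\half)$, which equals $D^2P(j+1)-D^2P(j)$. This gives
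\begin{align*}
\delta^+\tp(j)&\equiv DP(j+\half)+\zeta(j+1)D^2P(j+1)-\zeta(j)D^2P(j)\\
&\qquad-\left(\zeta(j)+\zeta(j+1)\right)\left(D^2P(j+1)-D^2P(j)\right)\\
&=DP(j+\half)+\zeta(j+1)D^2P(j)-\zeta(j)D^2P(j+1).
\end{align*}
By \eqref{Qdot} and \eqref{higher}, the last line is $\equiv\partial_t\tq(j)$. Hence $\Res_1\equiv0$.

For the second residual, use \eqref{green} with $R=DQ$ and \eqref{product} with $F=D^3Q$:
$$
\delta^-\tq\equiv m\,DQ-\zeta D^3Q+z_-D^3Q=m\left[DQ+(\zeta+2\sigma^2)D^3Q\right].
$$
Now $\delta^-[\V'(\tq)](j)=\left(1+\tq(j)+\tq(j-1)\right)\delta^-\tq(j)$, and the first factor is $1+2Q(j)+\O_3$. Therefore
$$
\delta^-[\V'(\tq)]\equiv m\left[(1+2Q)DQ+(\zeta+2\sigma^2)D^3Q\right].
$$
On the other hand, \eqref{Pdot} and \eqref{higher} give
$$
\partial_t\tp\equiv(1+2Q)DQ+(\zeta+2\sigma^2)D^3Q-2(ab)_x.
$$
Multiply by $m$ and subtract.
\end{proof}

\section{Estimates on the residuals}\label{estimates}

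The goal of this section is the following.

\begin{proposition}\label{alphas}
The approximators of Definition \ref{approximators} have $\alpha_1\le C$. Almost surely, they have $\alpha_2\le C\ep^2$ for all sufficiently small $\ep$.
\end{proposition}

\subsection{The random terms}
The next lemma concerns only the sequence $\zeta$ and the explicit weight.

\begin{lemma}\label{chebyshev}
Let
$$
Y_L:=\int_{|t|\le T_0L^3}\|\Gamma_L\,\rho_{1/L}(\cdot,t)\|^2\,dt.
$$
Almost surely, $Y_L\le CL^5$ for all but finitely many $L\in\{2,4,8,\dots\}$.
\end{lemma}

\begin{proof}
Write $Y_L=\sum_j\omega_j\Gamma_L(j)^2$ with $\omega_j:=\int_{|t|\le T_0L^3}\rho_{1/L}(j,t)^2\,dt$. By \eqref{rho},
$$
\omega_j\le CL\mand\sum_j\omega_j\le CL^4.
$$
The variable $z_\pm(j)$ is bounded and centered, and it depends only on $\zeta(j-1)$, $\zeta(j)$ and $\zeta(j+1)$. So $\Ex[z_\pm(i)z_\pm(j)]=0$ for $|i-j|>2$. Each of $\chi_\pm$ and $s_\pm$ is a sum of at most $L+1$ such variables with coefficients in $[-1,1]$. Expanding the squares, we find $\Ex[\Gamma_L(j)^2]\le CL$. Hence $\Ex[Y_L]\le CL^5$.

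Since $\Gamma_L\le CL$, we also have $\Ex[\Gamma_L(i)^2\Gamma_L(j)^2]\le CL^3$. The variables $\Gamma_L(i)$ and $\Gamma_L(j)$ are independent when $|i-j|>2L+2$. Consequently
$$
\Var(Y_L)\le CL^3\sum_{|i-j|\le2L+2}\omega_i\omega_j\le CL^3\cdot L^4\cdot L\cdot L=CL^9.
$$
Chebyshev's inequality gives $\P\left(Y_L\ge\Ex[Y_L]+L^5\right)\le C/L$. This is summable over powers of two, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Collecting the estimates}

\begin{proof}[Proof of Proposition \ref{alphas}]
The bound on $\alpha_1$ follows from $\partial_t\tq=\O_3$. By Lemma \ref{residuals},
$$
\alpha_2\le C\ep^6\int_{I_\ep}\|\Gamma_L\rho_\ep\|\,dt+C\int_{I_\ep}\|(ab)_x\|\,dt.
$$
Because $\ep\ge1/L$, we have $\rho_\ep\le\rho_{1/L}$ and $I_\ep\subset[-T_0L^3,T_0L^3]$. By the Cauchy--Schwarz inequality and Lemma \ref{chebyshev}, almost surely the first term is at most
$$
C\ep^6\sqrt{L^3Y_L}\le C\ep^6L^4\le C\ep^2
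$$
for all small $\ep$. For the second term, Lemma \ref{decay} gives
\begin{align*}
|(ab)_x|&\le\frac{C\ep^5}{(1+\ep|x-t|)(1+\ep|x+t|)}\\
&=\frac{C\ep^5\rho_\ep}{2+\ep|x-t|+\ep|x+t|}\le\frac{C\ep^5\rho_\ep}{1+\ep|t|}.
\end{align*}
By \eqref{rho}, that term is at most $C\ep^{9/2}\int_{I_\ep}(1+\ep|t|)^{-1}dt\le C\ep^{7/2}|\ln\ep|\le C\ep^2$.
\end{proof}

\section{The main result}\label{result}

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}, and let $T_0>0$ and $\Phi,\Psi\in H^7(1)$. Let $(q,p)$ solve \eqref{FPUT} with
$$
q(j,0)=\ep^2\Phi(\ep j)\mand p(j,0)=\ep^2\Psi(\ep j),
$$
and let $A$ and $B$ solve \eqref{KdV} with the data \eqref{ABdata}. Put
\begin{align*}
E_\ep(t):={}&\left\|q(\cdot,t)-\ep^2\left[A(\ep(\cdot-t),\ep^3t)+B(\ep(\cdot+t),\ep^3t)\right]\right\|_{\ell^2}\\
&+\left\|p(\cdot,t)-\ep^2\left[-A(\ep(\cdot-t),\ep^3t)+B(\ep(\cdot+t),\ep^3t)\right]\right\|_{\ell^2}.
\end{align*}
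There are a deterministic constant $C_\star$, depending only on $T_0$, $\Phi$, $\Psi$ and the law of $\zeta(0)$, and an almost surely positive $\ep_\star$, such that for every $\ep\in(0,\ep_\star)$ the solution exists for all time and
$$
\sup_{|t|\le T_0/\ep^3}E_\ep(t)\le C_\star\ep^2.
$$
If $(\Phi,\Psi)\ne(0,0)$, then for the same $\ep$ the relative error satisfies
$$
\sup_{|t|\le T_0/\ep^3}\frac{E_\ep(t)}{\|q(t),p(t)\|}\le C_\star\sqrt\ep.
$$
\end{theorem}

\begin{proof}
Take $\tq$ and $\tp$ from Definition \ref{approximators}. By \eqref{leading} and \eqref{rho},
\begin{equation}\label{close}
\sup_{t\in I_\ep}\|\tq-(a+b),\tp-(b-a)\|\le C\ep^{5/2}.
\end{equation}
At $t=0$ we have $q=a+b$ and $p=b-a$, by \eqref{ABdata}. Thus
$$
\|q(0),p(0)\|\le C\ep^{3/2}\mand\|q(0)-\tq(0),p(0)-\tp(0)\|\le C\ep^{5/2}.
$$
Also $|\tq|\le C\ep^2$, so Theorem \ref{stability} applies when $\ep$ is small. Combined with Proposition \ref{alphas}, it shows that almost surely $\sup_{t\in I_\ep}\|q-\tq,p-\tp\|\le C\ep^2$ for all small $\ep$. Adding \eqref{close} proves the first estimate.

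If $(\Phi,\Psi)\ne(0,0)$, the continuous function $\Phi^2+\Psi^2$ has a positive lower bound on some interval. For small $\ep$ that interval contains at least $C^{-1}/\ep$ of the points $\ep j$, so $\|q(0),p(0)\|\ge C^{-1}\ep^{3/2}$. By \eqref{size}, a bound of the same form holds at all times. This proves the second estimate.
\end{proof}

\section{What remains}\label{next}

Two questions from \cite{MW} are not answered here.
\begin{enumerate}
\item The simulations in \cite{MW} suggest that the true error is of order $\ep^{5/2}$. In our proof, every contribution to the error is already that small, except for the one carrying the factor $\Gamma_L$. Can that contribution be reduced as well?
\item Does a KdV approximation hold for the \emph{translucent} masses $m=1+\delta^-\zeta$? Our use of \eqref{green} needs both differences in Hypothesis \ref{hyp}.
\end{enumerate}

\begin{thebibliography}{99}

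\bibitem{BS} J.~L. Bona and R. Smith, The initial-value problem for the Korteweg-de Vries equation, \emph{Philos. Trans. Roy. Soc. London Ser. A} 278 (1975), 555--601.

\bibitem{CCPS} M. Chirilus-Bruckner, C. Chong, O. Prill and G. Schneider, Rigorous description of macroscopic wave packets in infinite periodic chains of coupled oscillators by modulation equations, \emph{Discrete Contin. Dyn. Syst. Ser. S} 5 (2012), 879--901.

\bibitem{GMWZ} J. Gaison, S. Moskow, J.~D. Wright and Q. Zhang, Approximation of polyatomic FPU lattices by KdV equations, \emph{Multiscale Model. Simul.} 12 (2014), 953--995.

\bibitem{HJ} Y. Hong and J. Jang, Long-time Korteweg-de Vries approximation for the Fermi-Pasta-Ulam-Tsingou system, arXiv:2609.30668.

\bibitem{HKY} Y. Hong, C. Kwak and C. Yang, On the Korteweg-de Vries limit for the Fermi-Pasta-Ulam system, \emph{Arch. Ration. Mech. Anal.} 240 (2021), 1091--1145.

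\bibitem{HMWW} H.~J. Hupkes, J.~A. McGinnis, R.~W.~S. Westdorp and J.~D. Wright, Radiating solitary waves in an FPUT lattice with random coefficients, arXiv:2509.20165.

\bibitem{Kato} T. Kato, On the Cauchy problem for the (generalized) Korteweg-de Vries equation, in \emph{Studies in Applied Mathematics}, Adv. Math. Suppl. Stud. 8, Academic Press, 1983, 93--128.

\bibitem{KL} H. Koch and R. Liu, The Fermi-Pasta-Ulam system and the Korteweg-de Vries equation: a low-regularity continuum limit, arXiv:2609.27190.

\bibitem{Lannes} D. Lannes, Secular growth estimates for hyperbolic systems, \emph{J. Differential Equations} 190 (2003), 466--503.

\bibitem{MW1} J.~A. McGinnis and J.~D. Wright, Using random walks to establish wavelike behavior in an FPUT system with random coefficients, arXiv:2104.00463.

\bibitem{MW} J.~A. McGinnis and J.~D. Wright, Approximation of (some) random FPUT lattices by KdV equations, \emph{Physica D} 463 (2024), 134154. Numbering follows arXiv:2308.06115.

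\bibitem{RP} R.~R. Rosales and G.~C. Papanicolaou, Gravity waves in a channel with a rough bottom, \emph{Stud. Appl. Math.} 68 (1983), 89--102.

\bibitem{SW} G. Schneider and C.~E. Wayne, Counter-propagating waves on fluid surfaces and the continuum limit of the Fermi-Pasta-Ulam model, in \emph{International Conference on Differential Equations (Berlin, 1999)}, World Scientific, 2000, 390--404.

\bibitem{ZK} N.~J. Zabusky and M.~D. Kruskal, Interaction of ``solitons'' in a collisionless plasma and the recurrence of initial states, \emph{Phys. Rev. Lett.} 15 (1965), 240--243.

\end{thebibliography}

\end{document}
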